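\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}

\title[Singular set for polyhedral targets]{The size of the singular set in optimal transport to polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For optimal transport onto a polyhedral domain in $\R^n$, the closed singular set has locally finite $(n-1)$-dimensional Minkowski content. The set where it is not a smooth hypersurface has locally Minkowski dimension at most $n-2$, and is $(n-2)$-rectifiable if the target has no pinched edge. When the source is convex, the size estimates are global, and the inverse potential is globally $C^{1,1-\ep}$ and $W^{2,p}$.
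\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the singular set of an optimal map with constant densities and a non-convex polyhedral target. Let $\Omega,\Omega^*\subset\R^n$, $n\ge2$, be bounded open sets of equal volume. Brenier's theorem~\cite{Br} provides a convex function $u$ with
\begin{equation}\label{transport}
(Du)_\#\chi_\Omega=\chi_{\Omega^*}.
\end{equation}
The inverse potential is $v(y)=\sup_{x\in\Omega}\{x\cdot y-u(x)\}$. Let $\Sigma$ be the closure in $\Omega$ of the set where $u$ is not differentiable. Let $E$ be the set of points of $\Sigma$ near which $\Sigma$ is not a smooth hypersurface.

For convex targets $\Sigma$ is empty, by the work of Caffarelli~\cite{C92}. When both domains are convex, global $C^{1,1-\ep}$ and $W^{2,p}$ estimates hold without boundary smoothness. This is due to Savin--Yu~\cite{SY} in the plane, and to Collins--Tong~\cite{CT} and Chen--Li--Wang~\cite{CLiW} in all dimensions. For maps from a non-convex domain onto a convex one, Sobolev estimates were obtained in the plane by Mooney--Rakshit~\cite{MoR} and Hu--Li~\cite{HL}. The latter paper gives $W^{2,1+\ep}$ for polygons, and the former asks for a result in higher dimensions.

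For general targets, Figalli--Kim~\cite{FK} proved smoothness outside a closed null set, and Chen--Li--Li--Liu--Wu~\cite{Dim} bounded its dimension by $n-1$ for smooth domains. Interfaces between separated convex components were studied by Kitagawa--McCann~\cite{KM} and Chen--Liu~\cite{CL}. For a polygonal target in the plane, Chen--Li--Liu~\cite{CLL} showed that $E$ is finite, and McCann--Rakshit~\cite{MR} showed that $\Sigma$ has finite length.

The closest work is that of Chen--Li--Li--Liu--Wu~\cite{Poly}. They proved that $\dim_\HH E\le n-2$ for polyhedral targets in every dimension. Their argument rests on a pointwise H\"older estimate for $Dv$, whose constants depend on the point, and on a countable decomposition. It therefore bounds neither the measure of $\Sigma$ nor the covering numbers of $E$, and it does not show that $E$ has $\sigma$-finite $\HH^{n-2}$ measure.

As in \cite{Poly}, a polyhedral domain is the interior of a union of finitely many full-dimensional closed polytopes. Near an edge, that is, an open boundary face of dimension $n-2$, it is the product of $\R^{n-2}$ with a finite union of separate planar sectors. We call the edge \emph{pinched} if there is more than one sector. Lipschitz polyhedra have no pinched edges. Below, $B_r(G)$ is the $r$-neighbourhood of a set $G$.

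\begin{theorem}\label{main}
Let $\Omega$ be bounded and open, let $\Omega^*$ be a bounded polyhedral domain, and let $u$ solve \eqref{transport}. Let $K\subset\Omega$ be compact.
\begin{enumerate}
\item[(i)] $|B_r(\Sigma\cap K)|\le Cr$ for $0<r<1$. In particular, $\HH^{n-1}(\Sigma\cap K)<\infty$.
\item[(ii)] $|B_r(E\cap K)|\le C_\ep r^{2-\ep}$ for $0<r<1$ and every $\ep>0$.
\item[(iii)] If $\Omega^*$ has no pinched edge, then $E$ is countably $\HH^{n-2}$-rectifiable. In particular, it has $\sigma$-finite $\HH^{n-2}$ measure.
\end{enumerate}
If $\Omega$ is convex, then \textup{(i)} and \textup{(ii)} hold with $K=\overline\Omega$.
\end{theorem}

\begin{remark}
The exponents are optimal, up to the $\ep$ in (ii). Take $u=\frac12|x|^2+\max\{0,x_1,x_2\}$ on a cube centred at the origin. The target consists of three polytopes, $\Sigma$ consists of three flat sheets, and $E$ is their common $(n-2)$-dimensional boundary. One expects $\HH^{n-2}(E\cap K)<\infty$ for every polyhedral target. We do not prove this, nor do we prove (iii) in the presence of pinched edges.
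\end{remark}

Parts (i) and (ii) are deduced from the following uniform estimate. It holds at every subgradient, whatever the dimension of the subdifferential.

\begin{theorem}\label{holder}
Let $\Omega$, $\Omega^*$, $u$ and $K$ be as in Theorem~\ref{main}, and let $0<\ep<1$. Then
\begin{equation}\label{gradient}
|x'-x|\le C_\ep|y'-y|^{1-\ep}\qquad(x\in K,\ y\in\partial u(x),\ x'\in\partial v(y')),
\end{equation}
and $D^2v\in L^p(\Omega^*\cap\partial u(K))$ for every $p<\infty$. If $\Omega$ is convex, then
\[
Dv\in C^{1-\ep}(\R^n),\qquad v\in W^{2,p}(\Omega^*)\quad\text{for every }p<\infty.
\]
In that case $\overline{\Omega^*}$ may be any finite union of convex bodies with disjoint interiors.
\end{theorem}

The use of a monotone density to control the shape of sections comes from \cite{CT}, and was developed in \cite{CLiW,Poly}. Our monotonicity formula is a variant of the one in \cite{CT} that contains no second derivatives. It needs no smooth approximation, and it allows a different centre in each convex piece of the target. For part (iii), we show that a tangential derivative of $v$ is affine to higher order at a point of an edge. The required spectral gap comes from the Brascamp--Lieb inequality~\cite{BL}. We prove this inequality with a remainder by H\"ormander's duality method; see \cite{Co,Liv} for earlier quantitative forms.

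Section~\ref{prelim} recalls what we need from \cite{Poly} and collects estimates for sections. Theorem~\ref{holder} is proved in Section~\ref{mono}. Parts (i) and (ii) of Theorem~\ref{main} are proved in Section~\ref{cover}, and part (iii) in Section~\ref{edge}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The letter $\ep$ denotes an arbitrarily small positive exponent, and constants in an estimate containing $\ep$ may depend on it. We write $A\approx B$ if $cB\le A\le CB$.

Fix a triangulation of $\overline{\Omega^*}$ with closed $n$-simplices $P_1,\dots,P_N$, and use it to define the faces of $\partial\Omega^*$. Let $Y$ be the union of the boundary faces of dimension at most $n-2$. In the last assertion of Theorem~\ref{holder}, the $P_j$ are the given convex bodies. In both cases
\begin{equation}\label{fat}
|P_j\cap B_r(y)|\ge c\min\{1,r\}^n\qquad(y\in P_j).
\end{equation}

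We replace $u$ by the Legendre transform $v^*$, which does not change it in $\Omega$. Then $u=+\infty$ outside the closed convex hull of $\Omega$, and $y\in\partial u(x)$ if and only if $x\in\partial v(y)$. The maps $Du$ and $Dv$ are inverse volume-preserving bijections between subsets of full measure of $\Omega$ and $\Omega^*$.

\begin{proposition}[{\cite[Theorem~3.1, Lemma~3.2, Proposition~5.3, Lemma~5.4]{Poly}}]\label{known}
Let $\Omega^*$ be polyhedral and $x\in\Omega$.
\begin{enumerate}
\item[(a)] The extreme points of $\partial u(x)$ lie in $\overline{\Omega^*}$, and $\partial v(p)=\{x\}$ for all $p\in\partial u(x)$.
\item[(b)] If $\partial u(x)$ is a nontrivial segment with both endpoints in open boundary facets, then $\Sigma$ is a smooth hypersurface near $x$.
\item[(c)] If $x\in\Sigma$ and $\partial u(x)=\{p\}$, then $p\in Y$.
\end{enumerate}
\end{proposition}

\subsection{Basic estimates}
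From now on, either $K$ is a compact subset of $\Omega$, or $\Omega$ is convex and $K=\overline\Omega$. Given a base point $x_0\in K$, we translate the source and add a constant so that $x_0=0$ and $u(0)=0$. Then $v\ge0$. Set
\[
\begin{gathered}
Z_h=\{v\le h\},\qquad S_h(q)=\{x:u(x)-x\cdot q\le h\},\\
D(h)=\sup\{|x|:x\in S_h(q),\ q\in Z_h\}.
\end{gathered}
\]
Thus $Z_0=\partial u(0)$, and $D$ is bounded and nondecreasing. If $K\subset\Omega$, there is $h_0>0$, independent of $x_0$, such that $S_h(q)\subset\Omega$ whenever $h\le h_0$ and $q\in Z_h$. Otherwise compactness would give $x_0\in K$, $q\in\partial u(x_0)$ and a point of $\partial v(q)\setminus\Omega$, contrary to Proposition~\ref{known}(a). If $K=\overline\Omega$, all sections lie in $\overline\Omega$ and we take $h_0=1$. All heights below are at most $h_0$.

Define
\[
\|z\|_{q,h}=\frac1h\sup_{x\in S_h(q)}|x\cdot z|,\qquad
\rho_h(q,q')=\frac1h\sup_{x\in S_h(q)}x\cdot(q-q').
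\]
By convexity, $S_{\lambda h}(q)\subset\lambda S_h(q)$ for $\lambda\ge1$. Hence $\rho_h$ is nonincreasing in $h$, while $h\rho_h$ is nondecreasing. Moreover, with $\rho=\rho_h(q,q')$,
\begin{equation}\label{dominate}
S_h(q)\subset(1+\rho)S_h(q'),\qquad
1+\rho_h(q,q'')\le(1+\rho)\bigl(1+\rho_h(q',q'')\bigr).
\end{equation}
Finally, let $Q_R(q,h)=\{y\in Z_{Rh}:\|y-q\|_{q,h}\le R\}$.

\begin{lemma}\label{basic}
Let $q\in Z_h$ and $S=S_h(q)$. With $C=C(n)$, the following hold.
\begin{enumerate}
\item[(a)] $|\{x\in S:Du(x)\notin Q_R(q,h)\}|\le C|S|/R$ for $R\ge2$, and $|S|\le Ch^{n/2}$.
\item[(b)] If $q\in P_j$, then $|P_j\cap Z_h|\le2^n|S|$.
\item[(c)] If $G$ is a bounded convex set and $|G\cap Q_R(q,h)|\ge\delta|G|>0$, then $\|y-q\|_{q,h}\le CR/\delta$ on $G$.
\item[(d)] $B_{h/D(h)}(q)\subset Z_{2h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_q=u-x\cdot q$, so that $|u_q|\le h$ on $S$.

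(a) On each chord of $S$, the variation of $u_q$ is at most $4h$. Normalizing $S$ by John's lemma gives $\int_S\|Du-q\|_{q,h}\le C|S|$. Also $v(Du)=x\cdot(Du-q)-u_q\le h(\|Du-q\|_{q,h}+1)$ on $S$. The first claim follows from Chebyshev's inequality. For a dimensional $R$, it gives $|S|\le2|Q_R(q,h)|\le Ch^n/|S|$.

(b) Suppose that $2y-q\in P_j\cap Z_h$ and $x=Dv(y)$. Then $u_q(x)\le x\cdot(y-q)\le v(2y-q)\le h$. So $Dv$ maps a subset of $P_j$ of volume $2^{-n}|P_j\cap Z_h|$ into $S$.

(c) A hyperplane section of $G$ has area at most $n|G|$ divided by the width of $G$ in the normal direction. Apply this to the slabs $|x\cdot(y-q)|\le Rh$, $x\in S$.

(d) By convexity, $|x|\le D(h)\max\{1,u_q(x)/h\}$. Hence $v(q+z)=\sup_x\{x\cdot z-u_q(x)\}\le2h$ if $D(h)|z|\le h$.
\end{proof}

For each $j$, choose a minimum point $q_j$ of $v$ on $P_j$. These finitely many points control all sections.

\begin{lemma}\label{centres}
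There is $C=C(n,N)$ with the following property. For $h\le h_0/C$ and $q\in Z_h$, there is $j$ with $v(q_j)\le Ch$ and $\rho_h(q,q_j)\le C$.
\end{lemma}

\begin{proof}
Let $R=R(n)$ be large, $h_k=R^kh$ and $q^0=q$. Given $q^k\in Z_{h_k}$, Lemma~\ref{basic}(a) yields an index $j_k$ with
\[
|P_{j_k}\cap Q_R(q^k,h_k)|\ge|S_{h_k}(q^k)|/2N.
\]
Pick $q^{k+1}$ in this set. By \eqref{dominate}, $\rho_h(q^k,q^l)\le C$ for $k\le l\le N$. There are $k<l\le N$ with $j_k=j_l=:j$. The convex set $G=P_j\cap Z_{h_{l+1}}$ contains $q^{k+1}$, and hence also $q_j$. By Lemma~\ref{basic}(b) and \eqref{dominate},
\[
|G|\le2^n|S_{h_{l+1}}(q^{k+1})|\le C|S_{h_l}(q^l)|\le C|G\cap Q_R(q^l,h_l)|.
\]
Lemma~\ref{basic}(c) gives $\rho_{h_l}(q^l,q_j)\le C$, and \eqref{dominate} completes the proof.
\end{proof}

\section{A first-order monotonicity formula}\label{mono}

The purpose of this section is the following bound, from which Theorem~\ref{holder} follows by duality.

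\begin{theorem}\label{diameter}
$D(h)\le C_\ep h^{1/2-\ep}$ for $0<h\le h_0$, uniformly in $x_0\in K$.
\end{theorem}

\subsection{Monotonicity}
Fix a nonempty set of indices $\JJ$, and consider heights $h=e^{-t}\ge\max_{j\in\JJ}v(q_j)$. A dot denotes $d/dt$. Let $\phi(s)=(1-s)_+^2$ and
\[
a(x)=\frac1h\min_{j\in\JJ}\bigl(u(x)-x\cdot q_j\bigr)\ge-1,\qquad
b(x)=\frac1h\,v(Du(x))\ge0.
\]
Set $U=\{a<1\}$, $d=\sup_U|x|$ and $\Omega_\JJ=\{x\in\Omega:Du(x)\in\bigcup_{j\in\JJ}P_j\}$. Define
\[
\begin{gathered}
J=h^{-n/2}\Bigl(\int\phi(a)\,dx+\sum_{j\in\JJ}\int_{P_j}\phi(v/h)\,dy\Bigr),\qquad
M=h^{-(n+1)/2}\int|x|\phi(a)\,dx,\\
\mathcal B_k=\int_{\partial\Omega}|x|^k\phi(a)\,x\cdot\nu,\qquad
\mathcal D=\mathcal B_0+\int_U|b-a|\,|\phi'(a)|\,dx.
\end{gathered}
\]
Here $\mathcal B_k\ge0$ if $\Omega$ is convex, and $\mathcal B_k$ is understood to be zero if $K\subset\Omega$.

\begin{proposition}\label{monotone}
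Let $\mathcal G=2h^{n/2}\dot J+|U\setminus\Omega_\JJ|$. Then $\mathcal G\ge0$ and, for $0<\eta\le1$,
\[
\mathcal D\le2\eta|U|+\eta^{-1}\mathcal G,\qquad 2h^{(n+1)/2}\dot M\le d\,\mathcal D.
\]
\end{proposition}

\begin{proof}
The function $\max_{j\in\JJ}x\cdot q_j$ is one-homogeneous, and $x\cdot Du=u+v(Du)$. Hence $x\cdot Da=a+b$ almost everywhere. The divergence theorem for $x|x|^k\phi(a)$ gives
\begin{equation}\label{source}
\int|x|^k\bigl((n+k)\phi(a)+2a\phi'(a)\bigr)=\mathcal B_k+\int|x|^k(b-a)|\phi'(a)|.
\end{equation}
For $k=1$ the left side is $2h^{(n+1)/2}\dot M$, which proves the bound for $\dot M$.

For $j\in\JJ$, the field $(y-q_j)\phi(v/h)$ points out of the convex set $P_j$. At $x=Dv(y)$ we have $(y-q_j)\cdot x=u(x)-x\cdot q_j+v(y)\ge h(a+b)$. Since $\phi'\le0$, the divergence theorem and a change of variables give
\[
\int_{\Omega_\JJ}\bigl(n\phi(b)+2b\phi'(b)\bigr)\ge\int_{\Omega_\JJ}(b-a)\phi'(b).
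\]
Adding \eqref{source} with $k=0$, we obtain
\[
2h^{n/2}\dot J\ge\mathcal B_0+\int_{\Omega_\JJ}(b-a)\bigl(\phi'(b)-\phi'(a)\bigr)+\int_{U\setminus\Omega_\JJ}(b-a)|\phi'(a)|.
\]
The last integrand is at least $|b-a||\phi'(a)|-1$, because $b\ge0$. The first integrand is nonnegative, so $\mathcal G\ge0$. On $U$, the first integrand equals $|b-a||\phi'(a)|$ if $b\ge1$. If $b<1$ it equals $2(b-a)^2$, and $|b-a||\phi'(a)|\le4|b-a|\le2\eta+2(b-a)^2/\eta$. The bound for $\mathcal D$ follows.
\end{proof}

\subsection{Growth of sections}

\begin{proof}[Proof of Theorem~\ref{diameter}]
Suppose that the estimate fails for some $\ep$. Then there are base points in $K$ and numbers $L=L_k\to\infty$ with $D(e^{-L})\ge e^{-(1/2-\ep)L}$. We suppress the index $k$. Limits, and the word ``bounded'', refer to a fixed free ultrafilter in $k$. Put $h=h(s)=e^{-sL}$ and
\[
\alpha(s)=\lim L^{-1}\log_+\bigl(D(h)/\sqrt h\bigr)\quad(0<s\le1),\qquad\alpha(0)=0.
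\]
Since $D$ is bounded and monotone, $\alpha(s)-s/2$ is nonincreasing. Let $s_0=\sup\{s:\alpha(s)=0\}$. Then $\alpha(s)\le(s-s_0)/2$ for $s\ge s_0$, and $s_0<1$ because $\alpha(1)\ge\ep$. We shall find $s_2>s_0$ with $\alpha(s_2)=0$.

\step{Step 1. Grouping the pieces.}
The quantities $v(q_j)/h$ and $\rho_h(q_i,q_j)$ are nondecreasing in $s$. Call one of them \emph{tame} if it is bounded for some $s>s_0$. Choose $s_2\in(s_0,1)$ so that all tame quantities are bounded at a parameter larger than $s_2$. Call $j$ \emph{active} if $v(q_j)/h$ is tame; then $v(q_j)=o(h)$ for $s\le s_2$. For active $i,j$, write $i\preceq j$ if $\rho_h(q_i,q_j)$ is tame. By \eqref{dominate}, this is a preorder.

Let $\JJ$ be a maximal equivalence class. For $s\le s_2$ and $j\in\JJ$, \eqref{dominate} and Lemma~\ref{basic}(a),(b) give
\begin{equation}\label{comparable}
h^{n/2}J\approx|U|\approx|S_h(q_j)|,\qquad M\approx J\,d/\sqrt h,\qquad J\le C.
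\end{equation}
The constants do not depend on $s$. By Lemma~\ref{centres} and \eqref{dominate}, at $s=s_2$ we also have
\begin{equation}\label{maxclass}
D(h)\le C\max_\JJ d,
\end{equation}
where the maximum is over the maximal classes.

\step{Step 2. The other pieces are negligible.}
Fix $s_1\in(s_0,s_2)$. We claim that $|U\setminus\Omega_\JJ|=o(|U|)$, uniformly for $s\in[s_1,s_2]$. If not, there are $j\in\JJ$, $i\notin\JJ$, $\delta>0$ and parameters $s\in[s_1,s_2]$ such that $Du$ maps a fraction $2\delta$ of $S_h(q_j)$ into $P_i$. By Lemma~\ref{basic}(a), for a fixed large $R$,
\[
|P_i\cap Q_R(q_j,h)|\ge\delta|S_h(q_j)|.
\]
Pick $q'$ in this set. Lemma~\ref{centres} gives $l$ with $v(q_l)\le Ch$ and $\rho_h(q',q_l)\le C$. Then $l$ is active and $j\preceq l$, so $l\in\JJ$ by maximality. Consequently
\[
|P_i\cap Z_{Rh}|\le2^n|S_{Rh}(q')|\le C|S_h(q_l)|\le C|S_h(q_j)|.
\]
Apply Lemma~\ref{basic}(c) to $G=P_i\cap Z_{Rh}$, which contains $q_i$. We find that $i$ is active and $j\preceq i$. Thus $i\in\JJ$, a contradiction.

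\step{Step 3. Integration.}
Proposition~\ref{monotone}, \eqref{comparable} and Step~2 give, for $s\in[s_1,s_2]$,
\[
\frac{d}{dt}\log M\le C\frac{\mathcal D}{|U|}\le C\eta+\frac C\eta\Bigl(\frac d{dt}\log J+o(1)\Bigr),
\]
where $C$ is independent of $s_1$ and $\eta$. Lemma~\ref{basic}(d) at height $h/2$ shows that $Z_h$ contains $B_{h/2D(h)}(q_j)$. By \eqref{fat},
\begin{equation}\label{lowerJ}
J\ge c\min\bigl\{1,\sqrt h/D(h)\bigr\}^n.
\end{equation}
The increase of $\log J$ over $[s_1,s_2]$ is therefore at most $(n\alpha(s_1)+o(1))L$. Integrate in $t$, use $d/\sqrt h\approx M/J$ at both ends, and apply \eqref{maxclass}. This yields
\[
\alpha(s_2)\le C\eta+C\eta^{-1}\alpha(s_1).
\]
Let $s_1\downarrow s_0$ and then $\eta\downarrow0$. We obtain $\alpha(s_2)=0$, contradicting the definition of $s_0$.
\end{proof}

\begin{corollary}\label{twosided}
Uniformly in $x_0\in K$, we have $v(p+z)\le C|z|^{2-\ep}$ for $p\in Z_0$. If $q\in\overline{\Omega^*}\cap Z_h$, then $S_h(q)$ has width at least $ch^{1/2+\ep}$ in every direction. Moreover,
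\begin{equation}\label{strict}
q\in\overline{\Omega^*},\quad q\pm z\in Z_h\quad\Longrightarrow\quad|z|\le Ch^{1/2-\ep}.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{basic}(d) for small $z$, and from the Lipschitz bound for $v$ otherwise. Next, Lemma~\ref{basic}(b),(d) and \eqref{fat} give $|S_h(q)|\ge2^{-n}|S_{2h}(q)|\ge ch^{n/2+\ep}$. Together with Theorem~\ref{diameter}, this bounds the width from below. Finally, if $q\pm z\in Z_h$ and $x\in S_h(q)$, then $\pm x\cdot z\le v(q\pm z)+u(x)-x\cdot q\le2h$. This proves \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
The first claim of Corollary~\ref{twosided} and convexity give \eqref{gradient}. Now let $x_0\in K$, $y\in\Omega^*\cap\partial u(x_0)$ and $r=\dist(y,\partial\Omega^*)$. For $h=cr^{2+\ep}$, Corollary~\ref{twosided} gives
\[
B_{ch^{1/2+\ep}}(y)\subset Z_h\subset B_{r/2}(y).
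\]
For the second inclusion, apply \eqref{strict} at the midpoint of a radius. In $Z_h$, the function $v$ is an Alexandrov solution of $\det D^2v=1$; when $K\subset\Omega$, this uses \eqref{gradient} to see that $\partial v(Z_h)\subset\Omega$. By interior regularity and Pogorelov's estimate \cite{Fi}, $v$ is smooth near $y$ and $|D^2v(y)|\le Ch^{-2\ep}$. Since $r^{-1/2}$ is integrable on $\Omega^*$ and $\ep$ is arbitrary, the $L^p$ bound follows, as in \cite{SY}. For convex $\Omega$ we take $K=\overline\Omega$, so that $\partial u(K)=\R^n$. In that case we have used only that the $P_j$ are convex bodies with disjoint interiors.
\end{proof}

\section{Covering the singular set}\label{cover}

We first show that subdifferentials are not too thin, and then count them by a packing argument in the spirit of \cite{AAC}.

\begin{lemma}\label{discs}
Let $x\in K\cap\Omega$.
\begin{enumerate}
\item[(a)] The set $\partial u(x)$ meets $\overline{\Omega^*}$ exactly at its extreme points. If $x\in E$ and $\dim\partial u(x)\le1$, one of these points lies in $Y$.
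\item[(b)] If $\dim\partial u(x)\ge k$, where $k\in\{1,2\}$, there is $s\in(0,C]$ such that $\partial u(x)$ contains a $k$-dimensional disc of radius $cs^{1+(k-1)\ep}$ within distance $Cs$ of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ as base point. By \eqref{strict} with $h\to0$, no point of $\overline{\Omega^*}$ is the midpoint of a nontrivial segment in $Z_0$. Hence two distinct extreme points $p_1,p_2$ lie on $\partial\Omega^*$, and no simplex contains both. Part (a) now follows from Proposition~\ref{known}. Two boundary simplices containing $p_1$ and $p_2$, respectively, are disjoint or meet inside $Y$. Since the triangulation is finite,
\[
\dist(p_1,Y)\le C|p_1-p_2|.
\]
This proves (b) for $k=1$, with $s=|p_1-p_2|$.

For $k=2$, take three extreme points. Label them so that $[p_1,p_3]$ is the longest side of their triangle and $[p_1,p_2]$ the shortest. Let $s=|p_1-p_2|$, and let $\delta$ be the distance from $p_2$ to $[p_1,p_3]$, attained at $p'$. If $\delta\le s/2$, then $p'\pm z\in[p_1,p_3]$ for some $z$ with $|z|=s/2$. Corollary~\ref{twosided} gives $v(p_2\pm z)\le C\delta^{2-\ep}$, and then \eqref{strict} gives $s\le C\delta^{1-3\ep}$. After renaming $\ep$, we have $\delta\ge cs^{1+\ep}$ in all cases. The part of the triangle within distance $s$ of $p_1$ contains a disc of radius $\delta/4$.
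\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i),(ii)}]
We count balls of radius $r$. The set $B_{Cs}(Y)$ is covered by $Cs^{2-n}$ balls of radius $Cs$. By \eqref{gradient}, the points of $K$ having a subgradient in one such ball lie in a ball of radius $Cs^{1-\ep}$. In particular, the set
\[
X=\{x\in K:\dist(\partial u(x),Y)\le Cr\}
\]
is covered by $Cr^{2-n-n\ep}$ balls of radius $r$.

Fix $k\in\{1,2\}$, a dyadic $s\ge r$, and one of the balls of radius $Cs$. Consider points $x_i$, at mutual distance at least $r$, such that $\partial u(x_i)$ contains a disc $\Delta_i$ as in Lemma~\ref{discs}(b) inside this ball. Let $\lambda=s^{-\ep}$. Monotonicity of $\partial u$ gives
\[
|(x_i+\lambda y_i)-(x_j+\lambda y_j)|\ge|x_i-x_j|\qquad(y_i\in\Delta_i,\ y_j\in\Delta_j).
\]
The sets $B_{r/2}(x_i+\lambda\Delta_i)$ are therefore disjoint. They lie in a ball of radius $Cs^{1-\ep}$, and each has volume at least $c(\lambda s^{1+(k-1)\ep})^kr^{n-k}$. So there are at most $Cs^{-k(k-1)\ep}(s^{1-\ep}/r)^{n-k}$ points $x_i$.

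Summing over the balls and over dyadic $s\in[r,C]$, we cover $\{x\in K\cap\Omega:\dim\partial u(x)\ge k\}\setminus X$ by
\[
Cr^{1-n}\sum_ss^{1-(n-1)\ep}\le Cr^{1-n}\quad(k=1),\qquad
Cr^{2-n}\sum_ss^{-n\ep}\le Cr^{2-n-n\ep}\quad(k=2)
\]
balls of radius $r$, provided $\ep<1/n$. By Proposition~\ref{known}(c), the set with $k=1$ contains $(\Sigma\cap K)\setminus X$. By Lemma~\ref{discs}(a), the set with $k=2$ contains $(E\cap K)\setminus X$. This proves (i) and (ii).
\end{proof}

\section{Regularity along an edge}\label{edge}

In this section we improve \eqref{gradient} in the directions of an edge and deduce rectifiability. We may assume $n\ge3$.

\begin{proposition}\label{tangential}
Let $F$ be an edge that is not pinched. Suppose that $x_0\in\Omega$, $\dim\partial u(x_0)\le1$ and $p\in F\cap\partial u(x_0)$. Then there are a linear map $\Lambda$ and $\beta>0$ such that
\[
Dv(p+z)=x_0+\Lambda z+O(|z|^{1+\beta})\qquad\text{for small }z\text{ parallel to }F.
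\]
\end{proposition}

Translate so that $x_0=p=0$, and write $S_h=S_h(0)$. By Lemma~\ref{discs}(a), $\partial u(0)=[0,q]$, where $q=0$ is allowed, and this set meets $\overline{\Omega^*}$ only at $0$ and $q$. Near $0$, the set $\overline{\Omega^*}$ coincides with a closed wedge $W$, which is either convex or a union of two half-spaces. For a small $r_0$, let
\[
W_0=W\cap B_{r_0},\qquad\NN=Dv(W_0),\qquad\FF=\R^n\setminus\NN.
\]
On $W_0$ we regard functions of $x$ as functions of $y$, through $x=Dv(y)$. We write $O(h^{\sigma-})$ for a quantity that is $O(h^{\sigma-\ep})$ for every $\ep>0$.

Near the origin, Theorem~\ref{diameter} and Corollary~\ref{twosided} give
\begin{equation}\label{euclid}
u(x)\ge c|x|^{2+\ep},\qquad c|y|^{2+\ep}\le v(y)\le C|y|^{2-\ep}\quad(y\in W_0).
\end{equation}
For almost every small $x\in\FF$, the point $y=Du(x)$ is close to $q$, and $q\ne0$. By \eqref{strict}, $c|y-q|^{2+\ep}\le v(y)\le x\cdot(y-q)$. The width estimate gives $\|y\|_{0,h}\ge ch^{-1/2+\ep}$. With Lemma~\ref{basic}(a), we conclude that
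\begin{equation}\label{far}
|Du(x)-q|\le C|x|^{1-\ep}\quad\text{on }\FF,\qquad|S_h\cap\FF|=O(h^{(n+1)/2-}).
\end{equation}

\subsection{Blow-up limit}

\begin{lemma}\label{homogeneous}
For small $h$ we have $|S_h|\approx h^{n/2}$ and $\|y\|_{0,h}\le C(1+v(y)/h)$ on $W_0$. Moreover, $u(Dv(y))/v(y)\to1$ as $y\to0$ in $W$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{monotone} with $\JJ=\{j:0\in P_j\}$ and $q_j=0$. By \eqref{far}, $\dot J\ge-h^{1/3}$ for small $h$. Also $ch^\ep\le J\le C$ by \eqref{lowerJ}. Hence $J$ has a positive limit, $|S_h|\approx h^{n/2}$, and $\int^\infty h^{-n/2}\mathcal G\,dt<\infty$. It follows that
\begin{equation}\label{dissipation}
\int_t^{t+1}e^{nt'/2}\mathcal D(t')\,dt'\longrightarrow0\qquad(t\to\infty).
\end{equation}

Let $W'$ be $W$ if $W$ is convex, and one of the two half-spaces otherwise. For a fixed large $R$, the convex set $G=W'\cap B_{r_0}\cap Z_{Rh}$ has volume at most $Ch^{n/2}$, by Lemma~\ref{basic}(b). On the other hand, $|G\cap Q_R(0,h)|\ge ch^{n/2}$. In the convex case this follows from Lemma~\ref{basic}(a) and \eqref{far}. In the other case, $G$ contains half of the symmetric set $\{\|y\|_{0,h}\le1\}\subset Z_h$, whose volume is comparable to $h^n/|S_h|$. Lemma~\ref{basic}(c) gives $\|y\|_{0,h}\le C$ on $G$. The second claim follows by convexity of $v$ along rays.

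Choose $A_h$ with $\det A_h=1$ such that
\begin{equation}\label{rescale}
u_h(x)=u(\sqrt hA_hx)/h
\end{equation}
has $\{u_h\le1\}$ inside $B_C$ and containing a ball of radius $c$. Then $\|A_h^{\pm1}\|=O(h^{0-})$. Along a subsequence of any sequence $h\to0$, the $u_h$ converge almost everywhere, and in the sense of epigraphs, to a closed convex function $u_\infty$ with values in $[0,\infty]$. By \eqref{dissipation},
\[
(x\cdot D_x+2\lambda\partial_\lambda)\,\phi(u_h(x)/\lambda)\longrightarrow0\qquad\text{in }L^1_{\rm loc}(\R^n\times(0,\infty)).
\]
Thus $u_\infty$ is homogeneous of degree two. As $\{u_\infty<1\}$ is bounded, $u_\infty^*$ is finite and homogeneous of degree two. The transforms $v_h=u_h^*$ converge to it locally uniformly \cite[Theorems~7.17 and~11.34]{RW}. By convexity along rays, $y\cdot Dv_h-2v_h\to0$ locally uniformly.

Given a small $y\in W$, take $h=v(y)$. The rescaled point is bounded by the second claim, and there $y\cdot Dv_h-2v_h$ equals $u(Dv(y))/v(y)-1$. This proves the last claim.
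\end{proof}

We decrease $r_0$ so that $|u-v|\le u/10$ on $W_0$.

\subsection{The linearized problem}
All integrals below carry an exponential weight that concentrates at the origin. In order to integrate over $\R^n$, fix a small ball about $0$ that compactly contains $\NN$. Outside it, replace $u$ by the supremum of its supporting affine functions at points of the ball. Then $u$ is Lipschitz and coercive. We also multiply the function $x\cdot e$ below by a cutoff that is supported in the ball and equals one near $\overline\NN$. These changes, and the boundary terms on $\partial B_{r_0}$, produce errors $O(e^{-c/h})$, which we do not record.

Fix a unit vector $e$ parallel to $F$, and consider the $BV_{\rm loc}$ functions
\[
w=x\cdot e-\xi\cdot Du-\gamma,\qquad\xi\in\R^n,\quad\xi\cdot q=0,\quad\gamma\in\R.
\]
On $W_0$ we have $w=v_e-\xi\cdot y-\gamma$. The energy of $w$ is the nonnegative measure
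\[
d\mathfrak e=(v_{ee}(Du)-2\xi\cdot e)\,dx+u_{\xi\xi}.
\]
Its absolutely continuous part is $Dw\cdot(D^2u)^{-1}Dw$, and its singular part is that of $u_{\xi\xi}$. Set
\[
N_w(h)=h^{-n/2-1}\int w^2e^{-u/h}dx,\qquad
\EE_w(h)=h^{-n/2}\int e^{-u/h}d\mathfrak e,
\]
and let $V_w(h)$ be the minimum of $N_w(h)$ over $\gamma$. Call $w$ \emph{admissible} at height $h$ if $|\xi|+|\gamma|/\sqrt h\le h^{-1/16}$. By \eqref{euclid}, $S_h$ contains $Dv(W\cap B_{h^{1/2+\ep}})$. So for small $h$, $w$ is admissible as soon as the part of $N_w(h)$ coming from $\NN$ is at most $h^{-1/20}$.

\begin{lemma}\label{identity}
For admissible $w$, the set $\FF$ contributes $O(h^{1/3})$ to $N_w(h)$, and
\[
\EE_w(h)=hN_w'(h)+N_w(h)+o(1)(N_w+\EE_w)(2h)+O(h^{1/3}),
\]
where the errors are uniform in $w$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $\omega=e^{-u/h}$. On $W_0$ we have $D_yu=D^2v\,y$ and $D_yw=D^2v\,e-\xi$. The integral of $e\cdot D_y(w\omega)$ over $W_0$ vanishes, because $e$ is tangent to $\partial W$. So does the integral of $\xi\cdot D_x(w\omega)$ over $\R^n$. Subtracting these identities gives
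\begin{equation}\label{green}
\int\omega\,d\mathfrak e=\frac1h\int_{W_0}w\,(y\cdot D_yw)\,\omega\,dy+\int_\FF\Bigl(v_{ee}-\xi\cdot e-\frac{w\,\xi\cdot Du}h\Bigr)\omega\,dx.
\end{equation}
On $\FF$ we have $|\xi\cdot Du|\le C|\xi||x|^{1-\ep}$, by \eqref{far} and $\xi\cdot q=0$. Also $v_{ee}\in L^p$ for all $p$, by Theorem~\ref{holder}. Hence \eqref{euclid} and \eqref{far} show that the last integral is $O(h^{n/2+3/8-})$. In the same way, $\FF$ contributes $O(h^{1/3})$ to $N_w$ and to $hN_w'$.

Next, for $H=2h$, let
\[
I_1=\int_{W_0}|w|\,|y\cdot D_yw|\,e^{-u/H},\qquad I_2=\int_{W_0}w^2\,(y\cdot D^2v\,y)\,e^{-u/H}.
\]
Cauchy--Schwarz gives $I_1^2\le H^{n/2}\EE_w(H)I_2$. The field $y$ is tangent to $\partial W$, so the divergence theorem for $yw^2e^{-u/H}$ gives $I_2\le nH^{n/2+2}N_w(H)+2HI_1$. Therefore
\[
I_1\le CH^{n/2+1}(N_w+\EE_w)(H).
\]
By Lemma~\ref{homogeneous} and \eqref{euclid}, uniformly on $W_0$,
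\[
|e^{-u/h}-e^{-v/h}|+\Bigl|\frac uhe^{-u/h}-\frac{u+v}{2h}e^{-v/h}\Bigr|\le o(1)e^{-u/2h}.
\]
We may thus replace $\omega$ by $e^{-v/h}$ in the first integral on the right of \eqref{green}. Since $y\cdot Dv=u+v$,
\[
\int_{W_0}w\,(y\cdot D_yw)\,e^{-v/h}=\int_{W_0}w^2\Bigl(\frac{u+v}{2h}-\frac n2\Bigr)e^{-v/h}.
\]
Up to the stated errors, $\EE_w(h)$ therefore equals $h^{-n/2-1}\int w^2(u/h-n/2)e^{-u/h}$, which is $hN_w'+N_w$.
\end{proof}

\begin{lemma}\label{stability}
For small $h$ we have $V_w(h)\le\EE_w(h)$. If $\EE_w(h)-V_w(h)<\delta$, there is $w'=w-\xi'\cdot Du-\gamma'$, with $\xi'\cdot q=0$, such that
\[
\begin{aligned}
h^{-n/2-1}\int_\NN w'^2e^{-2u/h}&\le C\delta+o(1)V_w(h),\\
h^{-n/2-1}\int_\NN(\xi'\cdot Du)^2e^{-2u/h}&\le C(\delta+V_w(h)).
\end{aligned}
\]
\end{lemma}

\begin{proof}
Rescale by \eqref{rescale} and divide $w$ by $\sqrt h$, keeping the same notation. This preserves $V=V_w$ and $\EE=\EE_w$, and makes the height one. Write $y=Du$. By Lemma~\ref{homogeneous}, $|y|\le C(1+u)$ on $\NN$. The measure $\mu=e^{-u}dx$ is log-concave, has mass comparable to one, and has bounded second moments. Its Poincar\'e constant is therefore bounded \cite{Bo}. Subtract a constant so that $\int w\,d\mu=0$.

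\step{Step 1. Approximation by a linear function.}
Let $\mathcal L=\Delta-Du\cdot D$. The space $\mathcal LC_c^\infty$ is dense in the mean-zero subspace of $L^2(\mu)$. Indeed, a function orthogonal to it solves $\mathcal Lf=0$. It lies in $H^1_{\rm loc}$ since $Du$ is bounded, and it is constant by Caccioppoli's inequality. Choose $\varphi_i\in C_c^\infty$ with $-\mathcal L\varphi_i\to w$ in $L^2(\mu)$. Cauchy--Schwarz and Bochner's identity, which holds for $u$ by mollification, give
\[
\begin{aligned}
-2\int w\,\mathcal L\varphi_i\,d\mu=2\int e^{-u}D\varphi_i\cdot Dw
&\le\EE+\int e^{-u}D\varphi_i\cdot D^2u\,D\varphi_i\\
&=\EE+\int\bigl((\mathcal L\varphi_i)^2-|D^2\varphi_i|^2\bigr)d\mu.
\end{aligned}
\]
Thus $\limsup_i\int|D^2\varphi_i|^2d\mu\le\EE-V$, and in particular $V\le\EE$.

Let $\zeta$ be the $\mu$-mean of $D\varphi_i$ for a large $i$. Since $-\mathcal L\varphi_i-\zeta\cdot y=-\Delta\varphi_i+y\cdot(D\varphi_i-\zeta)$, the Poincar\'e inequality yields
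\begin{equation}\label{close}
\int_\NN(w-\zeta\cdot y)^2(1+u)^{-2}\,d\mu\le C\delta.
\end{equation}
The set $Du(\NN\cap\{u\le1\})$ has volume at least $c$, so $|\zeta|^2\le C(V+\delta)$. If $q=0$, the lemma follows.

\step{Step 2. The constraint.}
Let $q\ne0$ and $\tau=q/|q|$. In the present coordinates $|q|\ge ch^{-1/2+\ep}$. By \eqref{far}, $|y-q|\le O(h^{0-})(1+u)$ on $\FF$, and $\int_\FF(1+u)\,d\mu=O(h^{1/2-})$. Since $\int y\,d\mu=0$,
\[
\int_\NN y\,d\mu=-\kappa\tau+o(1),\qquad\kappa=|q|\,\mu(\FF).
\]
We claim that $\kappa\ge c$. Consider the rays in direction $\tau$ that start in a ball of radius $c$ inside $\{u\le1\}$. As $u(x)\ge x\cdot q$, along each ray $u$ reaches any fixed level $T$ within distance $C$. On $\NN$ we have $|\partial_\tau\log(1+u)|\le C$. For a fixed large $T$, the function $\log(1+u)$ must therefore increase by at least one on the part of almost every ray that lies in $\FF\cap\{u\le T\}$. There $|Du|\le2|q|$. Hence $|q|\,|\FF\cap\{u\le T\}|\ge c$, which proves the claim.

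Now $\int_\NN w\,d\mu=-\int_\FF w\,d\mu=o(1)\sqrt V$. By \eqref{close}, $\int_\NN|w-\zeta\cdot y|\,d\mu\le C\sqrt\delta$. It follows that $|\zeta\cdot\tau|\le C\sqrt\delta+o(1)\sqrt V$. We take $\xi'=\zeta-(\zeta\cdot\tau)\tau$ and return to the original coordinates.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{tangential}]
Let
\[
\Theta(h)=h^{1/4}+\inf_{\xi\cdot q=0,\ \gamma}(N_w+\EE_w)(h).
\]
The choice $w=x\cdot e$ shows that $\Theta(h)=O(h^{0-})$. For $\lambda\le1$ we have the crude bound
\begin{equation}\label{crude}
(N_w+\EE_w)(\lambda h)\le\lambda^{-n/2-1}(N_w+\EE_w)(h).
\end{equation}

\step{Step 1. Decay of the excess.}
Fix a small $\theta$, and let $h\to0$. Write $\Theta=\Theta(h)$, and choose $w$ with $(N_w+\EE_w)(h)\le\Theta$. For every function used in this step, the part of $N$ coming from $\NN$ is at most $C_\theta\Theta$, so all these functions are admissible. Apply Lemma~\ref{identity} at height $H$, with the constant $\gamma$ that minimizes $N_w(H)$. Using \eqref{crude}, we obtain
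\[
HV_w'(H)=\EE_w(H)-V_w(H)+o(\Theta)\qquad(\theta h\le H\le h/2).
\]
Here $\EE_w\ge V_w\ge0$ and $V_w(h/2)\le C\Theta$. Integrating in $\log H$, we find a height $H\in[\theta h,h/2]$ with
\[
V_w(H)\le C\Theta,\qquad\EE_w(H)-V_w(H)<\delta:=C\Theta/|\log\theta|.
\]
The function $w'$ of Lemma~\ref{stability} satisfies $N_{w'}(H/2)\le C\delta+o(\Theta)$. Moreover $\EE_{w'}(H/2)\le C_\theta\Theta$, because
\[
\int e^{-2u/H}u_{\xi'\xi'}=\frac2H\int(\xi'\cdot Du)^2e^{-2u/H}dx\le CH^{n/2}\Theta.
\]
Lemma~\ref{identity} at height $H/4$ now gives
\[
(N_{w'}+\EE_{w'})(H/4)\le CN_{w'}(H/2)+o(\Theta)\le C\delta+o(\Theta).
\]
Choose $\theta$ small. Then, for all small $h$, we have $\Theta(H/4)\le\frac34\Theta(h)$ with $H/4\in[\theta h/4,h/8]$. By iteration and \eqref{crude}, $\Theta(h)\le Ch^\alpha$ for some $\alpha>0$.

\step{Step 2. Expansion of $Dv$.}
Take $h=r^{2-\ep}$, so that $u\le Ch$ on $W\cap B_r$. For small $\ep$, Step~1 provides affine functions $\ell_r$ with
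\[
\int_{W\cap B_r}|v_e-\ell_r|^2\,dy\le Cr^{n+2+\alpha}.
\]
Comparing $\ell_r$ with $\ell_{r/2}$ shows that one affine function works for all $r$. Interpolation with \eqref{gradient} then gives $v_e(y)=\Lambda e\cdot y+O(|y|^{1+\sigma})$ on $W$, for some vector $\Lambda e$ and some $\sigma>0$. Apply this to a basis of the directions of $F$, and extend $\Lambda$ linearly. For small $z$ parallel to $F$ and $y\in W$ with $|y|\le|z|$, integration gives
\[
v(y+z)-v(z)-v(y)=\Lambda z\cdot y+O(|z|^{2+\sigma}).
\]
By \eqref{gradient}, the left side is $Dv(z)\cdot y+O(|y|^{2-\ep})$. Choose $|y|=|z|^{1+\sigma/2}$ and $\ep$ small. Since $W$ has interior, $Dv(z)-\Lambda z=O(|z|^{1+\sigma/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
The set $\{x\in\Omega:\dim\partial u(x)\ge2\}$ is countably $\HH^{n-2}$-rectifiable by \cite[Theorem~4.1]{AAC}. By Lemma~\ref{discs}(a), every other point of $E$ has the form $Dv(p)$ with $p\in Y$. For $n=2$ there are finitely many such points.

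Let $n\ge3$. By \eqref{gradient}, the faces of dimension at most $n-3$ contribute a set of Hausdorff dimension at most $n-3$. At each remaining point $p$, Proposition~\ref{tangential} shows that $Dv$ is differentiable along the edge containing $p$. These points can therefore be split into countably many subsets of edges on each of which $Dv$ is Lipschitz. Their image is countably $\HH^{n-2}$-rectifiable, and so is $E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. 76 (1992), 421--435.
\bibitem{Bo} S. G. Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999), 1903--1921.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976), 366--389.
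\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{C92} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.
\bibitem{Poly} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, \emph{Optimal transport to non-convex polyhedral domains}, arXiv:2610.18756.
\bibitem{Dim} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.
\bibitem{CLL} S. Chen, Y. Li and J. Liu, \emph{Optimal (partial) transport to non-convex polygonal domains}, arXiv:2311.15655.
\bibitem{CLiW} S. Chen, Y. Li and X. Wang, \emph{Global $W^{2,p}$ regularity in optimal transport}, arXiv:2607.24666.
\bibitem{CL} S. Chen and J. Liu, \emph{Regularity of singular set in optimal transportation}, arXiv:2210.13841.
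\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.
\bibitem{Co} D. Cordero-Erausquin, \emph{Transport inequalities for log-concave measures, quantitative forms, and applications}, Canad. J. Math. 69 (2017), 481--501.
\bibitem{Fi} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.
\bibitem{FK} A. Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. 28 (2010), 559--565.
\bibitem{HL} S. Hu and Y. Li, \emph{Global $W^{2,1+\epsilon}$ regularity for potentials of optimal transport of non-convex planar domains}, arXiv:2601.16707.
\bibitem{KM} J. Kitagawa and R. J. McCann, \emph{Free discontinuities in optimal transport}, arXiv:1708.04152.
\bibitem{Liv} G. V. Livshyts, \emph{On a conjectural symmetric version of Ehrhard's inequality}, Trans. Amer. Math. Soc. 377 (2024).
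\bibitem{MR} R. J. McCann and A. Rakshit, \emph{Discontinuities in optimal transport between nonconvex domains}, arXiv:2611.03950.
\bibitem{MoR} C. Mooney and A. Rakshit, \emph{Sobolev regularity for optimal transport maps of non-convex planar domains}, arXiv:2306.08139.
\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational analysis}, Springer, 1998.
\bibitem{SY} O. Savin and H. Yu, \emph{Regularity of optimal transport between planar convex domains}, Duke Math. J. 169 (2020), 1305--1327.
\end{thebibliography}
\end{document}
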